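\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs, bm}
\usepackage{hyperref}

\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Stability of near cylindrical stationary solutions]{A short proof of the stability criterion for near cylindrical stationary solutions of weighted-volume preserving flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In this paper we give a short proof of Hartley's theorem on the stationary solutions that branch from the critical cylinder under a weighted-volume preserving curvature flow in a slab. We show that, for every admissible speed function, a change of variables turns the stationary equation into a harmonic oscillator. This gives the stationary profiles and their periods explicitly. The profiles near the cylinder are stable if, at fixed weighted-volume per unit length, the period grows quadratically with the amplitude, and a second order Taylor expansion identifies this with Hartley's condition. The proof uses no bifurcation theorem and needs no transversality at the critical radius.
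\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq2$ and let $F$ and $\Xi$ be functions of the principal curvatures $\bm{\kappa}=(\kappa_1,\ldots,\kappa_n)$. A family of embeddings $\bm{X}(\cdot,t):M^n\to\mathbb{R}^{n+1}$, with outer unit normal $\bm{\nu}$, moves by the weighted-volume preserving curvature flow with speed $F$ and weight $\Xi$ if
\begin{equation}\label{Flow}
\frac{\partial\bm{X}}{\partial t}=\left(\frac{\int_{M^n}F(\bm{\kappa})\Xi(\bm{\kappa})\,d\mu_t}{\int_{M^n}\Xi(\bm{\kappa})\,d\mu_t}-F(\bm{\kappa})\right)\bm{\nu}.
\end{equation}
Our hypersurfaces are axially symmetric, lie in the slab $0\leq z\leq d$ and meet its walls orthogonally. Each is described by a profile $u:[0,d]\to(0,\infty)$ with $u'(0)=u'(d)=0$, which we take in the little-H\"older space $h^{2,\alpha}$, $0<\alpha<1$.

The choice $F=\sum_a\kappa_a$, $\Xi=1$ gives the volume preserving mean curvature flow (VPMCF), whose study in a slab began with Athanassenas \cite{Athanassenas97}. For this flow Hartley \cite{Hartley13} proved that cylinders of radius greater than $d\sqrt{n-1}/\pi$ are stable, and LeCrone \cite{LeCrone14} proved for $n=2$ that the unduloids branching from the critical cylinder are unstable. In \cite{Hartley16} Hartley treated the general flow (\ref{Flow}) and found a condition that makes the branching solutions stable. For the VPMCF it holds exactly when $n\geq11$. The stability of unduloids as critical points of area has been studied by Pedrosa and Ritor\'e \cite{Pedrosa99}, Li, Xia and Xiong \cite{Li18}, Hartley \cite{Hartley18}, and Koiso and Miyamoto \cite{Koiso19}. Those papers concern constant mean curvature, and we know of no proof of the general theorem other than the original one. Our aim is to give a simpler one.

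Write $f(x,y)=F(x,\ldots,x,y)$ and $\xi(x,y)=\Xi(x,\ldots,x,y)$, so that the cylinder of radius $r$ corresponds to $(x,y)=(1/r,0)$. Let $E_a$ be the elementary symmetric functions. The assumptions of \cite{Hartley16} are that, for some radius $R_{crit}$:
\begin{description}
\item[(A1)] $F$ and $\Xi$ are smooth and symmetric;
\item[(A2)] $f_x>0$ and $f_y>0$ at $(1/R_{crit},0)$;
\item[(A3)] $\xi(1/R_{crit},0)>0$;
\item[(A4)] $\Xi=\sum_{a=0}^nc_aE_a$ for some constants $c_a$;
\item[(A5)] near $R_{crit}$, the function $r\mapsto \pi r\sqrt{(f_y/f_x)(1/r,0)}-d$ is positive on one side of $R_{crit}$ and negative on the other.
\end{description}
We call $R_{crit}$ \emph{transversal} if the function in (A5) has non-zero derivative there.

Replacing $F(\bm\kappa)$, $\Xi(\bm\kappa)$, $d$ by $cF(\bm\kappa/R_{crit})$, $\Xi(\bm\kappa/R_{crit})$, $d/R_{crit}$, with $c>0$, rescales space and time and multiplies each term of Hartley's condition by $c/R_{crit}$. We therefore assume throughout that
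\[
R_{crit}=1,\qquad f_x(1,0)=1,\qquad\text{and hence}\qquad k:=\frac{\pi^2}{d^2}=\frac{1}{f_y(1,0)}.
\]
The condition is then $\mathscr{H}<0$, where, with all functions evaluated at $(1,0)$,
\begin{equation}\label{DefH}
\begin{split}
\mathscr{H}={}&3f_{xxx}-9kf_{xxy}+9k^2f_{xyy}-3k^3f_{yyy}\\
&+f_{xx}^2-7kf_{xx}f_{xy}+5k^2f_{xx}f_{yy}+10k^2f_{xy}^2-13k^3f_{xy}f_{yy}+4k^4f_{yy}^2\\
&+(6n+16-4k)f_{xx}-(6n+26-2k)kf_{xy}+(10+2k)k^2f_{yy}\\
&+12n+10+4k-2k^2-6(2+f_{xx}-kf_{xy})(\xi_x-k\xi_y)/\xi.
\end{split}
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 1.2 and Corollary 3.7]{Hartley16}}]\label{MainThm}
Assume (A1)--(A5).
\begin{enumerate}
\item The critical cylinder belongs to a continuum of stationary solutions of (\ref{Flow}) that satisfy the orthogonal boundary condition, and whose other members are not cylinders. This family can be taken to be a smooth curve if $R_{crit}$ is transversal, and a continuous curve if $\mathscr{H}\neq0$.
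\item Let $u_*$ be a non-cylindrical stationary profile sufficiently close to the critical cylinder. If $\mathscr{H}<0$ then $u_*$ is stable: for every profile that is sufficiently $h^{2,\alpha}$-close to $u_*$ and has the same weighted-volume, the flow exists for all time and converges exponentially to $u_*$ in $h^{2,\alpha}$. If $\mathscr{H}>0$ then $u_*$ is unstable.
\end{enumerate}
\end{theorem}

Here a continuum is a compact connected set with more than one point, and the weighted-volume is defined in (\ref{DefV}).

\begin{remark}
In the notation of \cite{Hartley16} we have $\eta_0=n-1$ and, at $\eta_0$,
\[
\eta_0^jF_1^{(j)}=\frac{\partial_x^{j+1}f}{n-1},\qquad \eta_0^jF_n^{(j)}=\partial_x^jf_y,\qquad \eta_0^jF_{nn}^{(j)}=\partial_x^jf_{yy},\qquad F_{nnn}=f_{yyy}.
\]
The two sums involving the $c_a$ in \cite[Corollary 3.7]{Hartley16} equal $(\xi_x-k\xi_y)/(n-1)$ and $\xi$. With these substitutions, (\ref{DefH}) is term by term $(n-1)^3$ times the left hand side of the condition stated there.
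\end{remark}

\begin{remark}
The proof of \cite[Theorem 3.1]{Hartley16} takes the change of sign in (A5) to imply a non-zero derivative, so it covers the transversal case. We use only the change of sign. When transversality fails and also $\mathscr{H}=0$, the continuum cannot in general be replaced by a curve; see Appendix \ref{AppEx}.
\end{remark}

The original proof transfers the flow to a chart on the level sets of the weighted-volume and applies the Crandall--Rabinowitz theorem. It then inserts three Fr\'echet derivatives of the resulting nonlocal operator, and a second order corrector, into the formulas for the direction of bifurcation and the exchange of stability. We avoid these steps by letting the width of the slab vary. All nearby stationary profiles can then be written down, and those that fit the slab are the ones whose half-period $\Lambda$ equals $d$. One differentiation shows that the critical eigenvalue has the sign of $-s\,\partial\Lambda/\partial s$, where $s$ is the amplitude. As in \cite{Hartley16}, the passage from the spectrum to the nonlinear flow is the principle of linearised stability.

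Several ingredients have classical sources. Rotational Weingarten surfaces are known to be given by quadratures; see Hopf \cite{Hopf51} and Carretero and Castro \cite{Carretero22}, and see Hsiang and Yu \cite{Hsiang81} for constant mean curvature in higher dimensions. Solving a boundary value problem through its period function is the time map method, see \cite{Smoller81}, and unduloids of varying period are used in \cite{Pedrosa99,Hartley18}. Finding a small eigenvalue by differentiating a family of solutions is an idea of Crandall and Rabinowitz \cite{Crandall73}. The damping term that replaces the chart is a form of Baumgarte's constraint stabilisation \cite{Baumgarte72}.

In Section \ref{SecInt} we set up the flow and integrate the stationary equation. Section \ref{SecStab} proves Theorem \ref{MainThm}, and Section \ref{SecMV} specialises it to mean curvature. Appendix \ref{AppVar} verifies a classical variation formula. Appendix \ref{AppEx} contains the degenerate example, which is not needed for the proof.

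\section{Integrating the Equation}\label{SecInt}
By reflection in the walls we regard profiles as even $2d$-periodic functions. Let $X_0$ and $X_1$ be the spaces of such functions of class $h^{0,\alpha}$ and $h^{2,\alpha}$. For a positive periodic function $u$, of any period, put
\[
L=\sqrt{1+u'^2},\qquad \sigma=\frac{u'}{L},\qquad x=\frac{1}{uL}=\frac{\sqrt{1-\sigma^2}}{u},\qquad y=-\sigma',
\]
and let $\av{\cdot}$ denote the mean over a period. The principal curvatures are $(x,\ldots,x,y)$, and up to reparametrisation (\ref{Flow}) reads
\begin{equation}\label{Graph}
\frac{\partial u}{\partial t}=G(u):=L\left(\frac{\av{f\xi u^{n-1}L}}{\av{\xi u^{n-1}L}}-f\right).
\end{equation}
The weighted-volume per unit length is
\begin{equation}\label{DefV}
V(u)=\av{\frac{c_0}{n}u^n+\sum_{a=1}^n\frac{c_a}{a}E_{a-1}u^{n-1}L}.
\end{equation}
On $X_1$ this is the weighted-volume of \cite{Hartley16} divided by $2nd$. Its first variation is
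\begin{equation}\label{DV}
DV(u)[v]=\av{\xi u^{n-1}v}.
\end{equation}
This is a case of Reilly's formula \cite{Reilly73}, and we check it in Appendix \ref{AppVar}. In particular $DV(u)[G(u)]=0$.

By (A2), for $(r,y)$ near $(1,0)$ the level curve of $f$ through $(1/r,0)$ is a graph $x=1/\rho(r,y)$, with $\rho(r,0)=r$ and $\rho_y=\rho^2f_y/f_x>0$. Along it we define the positive functions
\begin{equation}\label{DefK}
K(r,y)=\frac{1-\rho y}{\rho_y}=x(x-y)\frac{f_x}{f_y},\qquad \Theta(r,y)=\rho^{n-1}\xi.
\end{equation}
We also introduce the variable $p$, with the same sign as $y$, by
\[
\log(1+p^2)=2\int_0^y\frac{\tau\,d\tau}{K(r,\tau)}.
\]
Since $p^2$ is $y^2$ times a smooth positive function, this is a smooth change of variable. Its inverse has the form $y=p/g(r,p)$, with $g$ smooth and $g(r,0)=K(r,0)^{-1/2}$, and satisfies
\begin{equation}\label{yp}
K(r,y)=(1+p^2)\frac{y\,y_p}{p}.
\end{equation}

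\begin{lemma}\label{Profiles}
For $(r,s)$ near $(1,0)$ there is a smooth family of even periodic solutions $u_{r,s}$ of $G(u)=0$, with half-period
\begin{equation}\label{Period}
\Lambda=\frac{1}{\sqrt{1+s^2}}\int_0^\pi g(r,s\cos\phi)\,d\phi,
\end{equation}
such that $u_{r,0}\equiv r$. The non-cylindrical stationary profiles near $1$ in $X_1$ are exactly the $u_{r,s}$ with $s\neq0$ and $\Lambda=d$.
\end{lemma}

\begin{proof}
A profile near $1$ is stationary if and only if $f(x,y)$ is constant, that is,
\begin{equation}\label{Recover}
u=\rho(r,y)\sqrt{1-\sigma^2}
\end{equation}
for some constant $r$ near $1$. In that case $y$ is $C^1$, because $\rho_y\neq0$. For any small $C^1$ functions $\sigma$ and $y$ with $\sigma'=-y$ we have
\[
\left(\rho(r,y)\sqrt{1-\sigma^2}\right)'=\frac{\sigma}{\sqrt{1-\sigma^2}}+\rho_y\sqrt{1-\sigma^2}\left(y'-\frac{K\sigma}{1-\sigma^2}\right).
\]
Since $\sigma=u'/L$ means $u'=\sigma/\sqrt{1-\sigma^2}$, formula (\ref{Recover}) matches the stationary profiles with the solutions of $\sigma'=-y$, $y'=K\sigma/(1-\sigma^2)$. By (\ref{yp}) this system is
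\[
g\,\sigma'=-p,\qquad g\,p'=\frac{1+p^2}{1-\sigma^2}\,\sigma.
\]
The quotient $(1+p^2)/(1-\sigma^2)$ is constant along solutions, so up to the factor $g$ we have a harmonic oscillator. The solution with $\sigma(0)=0$ and $p(0)=s$ is
\begin{equation}\label{Explicit}
p=s\cos\phi,\qquad \sigma=-\frac{s\sin\phi}{\sqrt{1+s^2}},\qquad z=\frac{1}{\sqrt{1+s^2}}\int_0^\phi g(r,s\cos\tau)\,d\tau,
\end{equation}
and we define $u_{r,s}$ by (\ref{Recover}). For $s\neq0$ the zeros of $u_{r,s}'$ are the multiples of $\Lambda$. As $\Lambda$ is close to $\pi/\sqrt{k}=d$, the boundary condition at $z=d$ holds exactly when $\Lambda=d$.
\end{proof}

\section{Non-cylindrical Stationary Solutions}\label{SecStab}
We first expand the half-period at fixed $V$, and then deduce both parts of Theorem \ref{MainThm} from this expansion. On cylinders (\ref{DV}) gives $dV(r)/dr=\Theta(r,0)>0$. Hence there is a smooth radius $w=w(r,s)$ with $V(w)=V(u_{r,s})$. Since $w(r,0)=r$, we may use $(w,s)$ as coordinates in place of $(r,s)$.

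\begin{lemma}\label{Expand}
In the coordinates $(w,s)$,
\[
\Lambda(w,s)=\frac{\pi}{\sqrt{K(w,0)}}\left(1-\frac{\Gamma(w)}{48}s^2\right)+O(s^3),
\]
where, with all functions evaluated at $(r,0)$,
\begin{equation}\label{DefGamma}
\Gamma(r)=18+3K_{yy}-\frac{2K_y^2}{K}+\frac{6K_r}{K}\left(2r+\frac{K_y}{K}-\frac{\Theta_y}{\Theta}\right).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $K$, $\Theta$ and their derivatives are evaluated at $(r,0)$. Substituting $y=\sqrt{K}\,p\,(1+b_1p+b_2p^2)+O(p^4)$ into (\ref{yp}) and comparing coefficients gives
\[
3b_1=K_y/\sqrt{K},\qquad 1+2b_1^2+4b_2=3b_1^2+\tfrac12K_{yy}.
\]
Since $\sqrt{K}\,g=1-b_1p+(b_1^2-b_2)p^2+O(p^3)$, formula (\ref{Period}) becomes, up to $O(s^3)$,
\begin{equation}\label{Periodr}
\frac{\sqrt{K}}{\pi}\Lambda=1+\frac{s^2}{2}\left(b_1^2-b_2-1\right)=1-\frac{s^2}{48}\left(18+3K_{yy}-\frac{2K_y^2}{K}\right).
\end{equation}

Next let $u=u_{r,s}$. From (\ref{Recover}) and (\ref{DefK}),
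\[
u-r=\frac{y}{K}-\left(r+\frac{K_y}{K}\right)\frac{y^2}{2K}-\frac{r\sigma^2}{2}+O(s^3),\qquad \xi u^{n-1}=\Theta+\Theta_yy+O(s^2).
\]
We have $\av{y}=-\av{\sigma'}=0$, and by (\ref{Explicit}) both $\av{y^2}/K$ and $\av{\sigma^2}$ equal $s^2/2+O(s^3)$. Integrating (\ref{DV}) along the segment from $r$ to $u$ by the trapezoidal rule gives, up to $O(s^3)$,
\[
V(u)-V(r)=\av{\left(\Theta+\tfrac12\Theta_yy\right)(u-r)}=-\frac{\Theta s^2}{4}\left(2r+\frac{K_y}{K}-\frac{\Theta_y}{\Theta}\right).
\]
Therefore $r=w+\frac14s^2\left(2r+K_y/K-\Theta_y/\Theta\right)+O(s^3)$, and we substitute this into (\ref{Periodr}).
\end{proof}

The stability criterion that comes out of our argument is $\Gamma(1)<0$. The next lemma serves only to identify it with Hartley's.

\begin{lemma}\label{Match}
$\mathscr{H}=k\,\Gamma(1)$.
\end{lemma}

\begin{proof}
Let $T=\partial_x-k\partial_y$. At $(1,0)$ put $N=Tf_x$, $P=T^2f$, $C=T^3f$ and $B=T\xi/\xi$, so that $kTf_y=N-P$. The four lines of (\ref{DefH}) are, in order,
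\begin{equation}\label{HShort}
\begin{split}
\mathscr{H}={}&3C+P(4P-3N)+\big[6(n+1-k)N+(10+2k)P\big]\\
&+\big[12n+10+4k-2k^2-6(2+N)B\big].
\end{split}
\end{equation}
Write the level curve of $f$ through $(1,0)$ as $y=\chi(x)$. Differentiating $f(x,\chi(x))$ three times at $x=1$ gives
\[
\chi'=-k,\qquad \chi''=-kP,\qquad \chi'''=-k\big(C-3P(N-P)\big).
\]
Along this curve $\partial_y=(\chi')^{-1}d/dx$, $\Theta=x^{1-n}\xi$ and $K=x(\chi-x)\chi'$, so that
\[
K_y=\chi+x\chi'-2x+x(\chi-x)\chi''/\chi'.
\]
At $x=1$ we obtain $K=k$, $k\Theta_y/\Theta=n-1-B$ and
\[
K_y=-(2+k+P),\qquad kK_{yy}=2(1+k)(1+P)+C+2P^2-3NP.
\]
Also $K(r,0)=r^{-2}(f_x/f_y)(1/r,0)$ gives $K_r/K=-(2+N)$. Thus
\begin{align*}
k\,\Gamma(1)={}&18k+6(1+k)(1+P)+3C+6P^2-9NP-2(2+k+P)^2\\
&+6(2+N)(n+1-k+P-B),
\end{align*}
which multiplies out to (\ref{HShort}).
\end{proof}

By these two lemmas and Taylor's theorem there is a smooth function $\gamma$ with
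\begin{equation}\label{Key}
\Lambda(w,s)=\Lambda(w,0)+s^2\gamma(w,s),\qquad \gamma(1,0)=-\frac{d\,\mathscr{H}}{48k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainThm}(1)]
By Lemma \ref{Profiles} we have to describe the set $\{\Lambda=d\}$ near $(1,0)$. Note that $\Lambda(w,0)-d$ is the function in (A5), so this set meets $s=0$ only at $w=1$.

If $R_{crit}$ is transversal, the set is a smooth graph $w=w(s)$ by the implicit function theorem. If $\mathscr{H}\neq0$, we replace $s$ by the coordinate $\tilde{s}=s\sqrt{|\gamma|}$, and the equation becomes $\tilde{s}^2=\operatorname{sgn}(\mathscr{H})\,(\Lambda(w,0)-d)$. The right hand side is positive on one side of $w=1$ and negative on the other. So the set consists of two continuous graphs that join at $(1,0)$.

In all cases, $\Lambda-d$ has opposite signs on the sides $w=1\pm\epsilon$ of a suitable small rectangle $|w-1|\leq\epsilon$, $|s|\leq\delta$. If a continuous function is positive on one side of a rectangle and negative on the opposite side, then its zero set contains a continuum joining the other two sides; this is the one-dimensional case of Browder's theorem \cite{Browder60}. Such a continuum crosses $s=0$, so it contains $(1,0)$.
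\end{proof}

We turn to stability. Let $u_*$ be a non-cylindrical stationary profile with coordinates $(w,s)$, so that $V(u_*)=V(w)$ and $\Lambda(w,s)=d$. In place of (\ref{Graph}) we consider the damped equation
\begin{equation}\label{Damped}
\frac{\partial u}{\partial t}=G(u)-\big(V(u)-V(w)\big)
\end{equation}
on a full neighbourhood of $u_*$ in $X_1$. Let $A:X_1\to X_0$ be its linearisation at $u_*$. Below, $o(1)$ refers to the limit $(w,s)\to(1,0)$.

\begin{lemma}\label{Eigen}
Fix $0<\delta<\min\{3,\xi(1,0)\}$. If $u_*$ is close enough to $1$, then $A$ is sectorial in $X_0$ and its spectrum in $\{\operatorname{Re}\zeta\geq-\delta\}$ consists of a single real eigenvalue
\[
\lambda=-\frac{2+o(1)}{d}\,s\,\Lambda_s(w,s)=\frac{\mathscr{H}+o(1)}{12k}\,s^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{G}(u,\ell,w)$ be the right hand side of (\ref{Damped}) with $u'$ and $u''$ replaced by $u'/\ell$ and $u''/\ell^2$. This is the same equation in a slab of width $\ell d$, pulled back to width $d$. The map $\mathcal{G}$ is smooth from a neighbourhood of $(1,1,1)$ in $X_1\times\mathbb{R}^2$ to $X_0$, and $\mathcal{G}(w,\ell,w)=0$. At $u=1$ the variation of $f$ in the direction $v$ is $-v-v''/(k\ell^2)$. The variations of $L$ and of the weights in (\ref{Graph}) do not contribute, because $f$ is constant there. Hence
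\begin{equation}\label{Lin}
D_u\mathcal{G}(1,\ell,1)[v]=\frac{v''}{k\ell^2}+v-\big(1+\xi(1,0)\big)\av{v}.
\end{equation}

Let $A_0$ be this operator for $\ell=1$. It is a bounded perturbation of $k^{-1}\partial_z^2$, so it is sectorial in $X_0$ with domain $X_1$ \cite{LeCrone12} and has compact resolvent. It is diagonal in the functions $\cos(j\pi z/d)$, with simple eigenvalues $-\xi(1,0)$ for $j=0$ and $1-j^2$ for $j\geq1$. Thus on the set $\{\operatorname{Re}\zeta\geq-\delta,\ |\zeta|\geq\delta/2\}$ the resolvent $(\zeta-A_0)^{-1}$ is bounded in $\mathcal{L}(X_0,X_1)$ and is $O(1/|\zeta|)$ in $\mathcal{L}(X_0)$. Since $A=A_0+o(1)$ in $\mathcal{L}(X_1,X_0)$, a Neumann series gives the same bounds for $A$, which is therefore sectorial. It also shows that the spectral projection $\Pi$ of $A$ for the disc $|\zeta|<\delta/2$ tends to that of $A_0$. So $\Pi$ has rank one, and $\Pi A=\lambda\Pi$ with $\lambda$ real.

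To find $\lambda$, rescale the profiles of Lemma \ref{Profiles} to period $2d$ by setting $U(w,s)(z)=u_{r,s}(\Lambda z/d)$. Then $U$ is a smooth map into $X_1$, with
\[
U(w,0)=w,\qquad U_s(1,0)=e:=k^{-1/2}\cos(\pi z/d),
\]
and $\mathcal{G}(U,\Lambda/d,w)=0$ for all $(w,s)$ near $(1,0)$. We differentiate this identity in $s$ and evaluate at $u_*$, where $\Lambda=d$:
\begin{equation}\label{Diff}
A\,U_s=-\frac{\Lambda_s}{d}\,\mathcal{G}_\ell(U,1,w).
\end{equation}
As a smooth function of $(w,s)$, the term $\mathcal{G}_\ell(U,1,w)$ vanishes for $s=0$. By (\ref{Lin}) its $s$-derivative at $(1,0)$ is $-2e''/k=2e$, so it equals $s(2e+o(1))$. Since $A_0e=0$ we have $\Pi e=e+o(1)$, and applying $\Pi$ to (\ref{Diff}) gives
\[
\lambda\,(e+o(1))=-\frac{s\Lambda_s}{d}\,(2e+o(1)).
\]
This is the first formula for $\lambda$. The second follows from (\ref{Key}).
\end{proof}

We use the principle of linearised stability in the following form \cite[Section 9.1]{Lunardi95}. Let $X_1$ be densely embedded in $X_0$, and consider $\partial_tu=\Phi(u)$, where $\Phi$ is smooth from a neighbourhood of $u_*$ in $X_1$ to $X_0$ and $\Phi(u_*)=0$. Solutions are continuous into $X_1$ and $C^1$ into $X_0$. Suppose that $D\Phi(u_*)$ is sectorial in $X_0$ with domain $X_1$, and that its spectrum misses the imaginary axis.
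\begin{itemize}
\item If the spectrum lies in the left half-plane, there are $M,\beta>0$ such that, for $u(0)$ near $u_*$, the solution exists for all $t\geq0$ and $\|u(t)-u_*\|_{X_1}\leq Me^{-\beta t}\|u(0)-u_*\|_{X_1}$.
\item Otherwise there is a non-constant solution on $(-\infty,0]$ that tends to $u_*$ as $t\to-\infty$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{MainThm}(2)]
By (\ref{DV}), $DV(u)$ extends to a functional on $X_0$ that depends continuously on $u\in X_1$, so the chain rule applies to $V$ along solutions. As $DV(u)[G(u)]=0$, the flow (\ref{Graph}) preserves $V$, while along (\ref{Damped})
\begin{equation}\label{Decay}
\frac{d}{dt}\big(V(u)-V(u_*)\big)=-\av{\xi u^{n-1}}\big(V(u)-V(u_*)\big).
\end{equation}
Hence the two equations have the same solutions when $V(u(0))=V(u_*)$.

If $\mathscr{H}<0$ then $\lambda<0$ by Lemma \ref{Eigen}. So $u_*$ is exponentially stable for (\ref{Damped}), and therefore for (\ref{Graph}) among profiles of the same weighted-volume.

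If $\mathscr{H}>0$ then $\lambda>0$, and (\ref{Damped}) has a non-constant solution on $(-\infty,0]$ that tends to $u_*$ as $t\to-\infty$. After a shift in time it stays near $u_*$. By (\ref{Decay}), $|V(u)-V(u_*)|$ is non-increasing along it, and since this quantity tends to zero as $t\to-\infty$ it vanishes identically. So the solution also solves (\ref{Graph}), and $u_*$ is unstable.
\end{proof}

\section{Mixed-Volume Preserving Mean Curvature Flow}\label{SecMV}
Let $F$ be the mean curvature and let $\Xi=E_b$ with $0\leq b\leq n-1$. After normalisation $k=n-1$ and $f=x+y/k$, and the critical radius is transversal. We recover the condition of \cite[Section 4]{Hartley16}.

\begin{corollary}
The unduloids near the critical cylinder are stable, in the sense of Theorem \ref{MainThm}, if $(n-b)(n^2-10n-2)>6b(b-1)$, and unstable if the opposite strict inequality holds. In particular, under the VPMCF they are stable for $n\geq11$ and unstable for $2\leq n\leq10$.
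\end{corollary}

\begin{proof}
In (\ref{HShort}) we have $N=P=C=0$ and $B=b-(n-1)b/(n-b)$. Therefore $\mathscr{H}=-2(n^2-10n-2)+12b(b-1)/(n-b)$.
\end{proof}

\appendix

\section{The Variation of the Weighted-Volume}\label{AppVar}
We verify (\ref{DV}). The term with $c_0$ is immediate, so let $1\leq a\leq n$. Write $u'=\tan\theta$ and $c=\cos\theta$. Then $x=c/u$, $y=-c\theta'$ and $E_a=\binom{n-1}{a}x^a+\binom{n-1}{a-1}x^{a-1}y$, so
\[
\av{E_{a-1}u^{n-1}L}=\binom{n-1}{a-1}\av{c^{a-2}\left(u^{n-a}-\frac{a-1}{n-a+1}u^{n-a+1}\theta'\right)}.
\]
When $u$ varies by $v$, the angle $\theta$ varies by $c^2v'$ and $c^{a-2}\theta'$ varies by $(c^av')'$. Integrating by parts once, and then again, shows that the last mean varies by
\begin{multline*}
\av{c^{a-2}\big((n-a)u^{n-a-1}-(a-1)u^{n-a}\theta'\big)v+u^{n-a}c^{a-1}\sin\theta\,v'}\\
=\av{c^a\big((n-a)u^{n-a-1}-au^{n-a}\theta'\big)v}.
\end{multline*}
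As $(n-a)\binom{n-1}{a-1}=a\binom{n-1}{a}$, the variation of $\av{E_{a-1}u^{n-1}L}$ is $a\av{E_au^{n-1}v}$. Summing over $a$ and using (A4) gives (\ref{DV}).

\section{A Degenerate Speed Function}\label{AppEx}
Here we show that (A1)--(A5) alone do not guarantee a curve in Theorem \ref{MainThm}(1).

\begin{lemma}
For $n=2$, $d=\pi$ and $\Xi=1$ there is a speed function satisfying (A1)--(A5) for which no continuous path of stationary profiles starts at the critical cylinder and is non-cylindrical afterwards.
\end{lemma}

\begin{proof}
Let $Z$ be the closure in the $(r,s)$-plane of the graph $r=1+\psi(s)$, where $\psi(s)=s\sin\left(1/\sin(1/s)\right)$ wherever this is defined. The set $Z$ is symmetric in $s$, meets each line $s=\text{const}$ in a point or a segment, and meets $s=0$ only at $(1,0)$. No path in $Z$ from $(1,0)$ can leave $s=0$, since it would have to cross a line $|s|=1/(j\pi)$, where $\psi$ has no one-sided limits.

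The points to the left and to the right of $Z$ form two open sets, and every open set is the positivity set of a non-negative smooth function. So there is a smooth function $\Lambda(r,s)$, even in $s$, that equals $\pi$ on $Z$, is smaller to its left and is larger to its right. By Lemma \ref{Profiles} it suffices to realise $\Lambda$ as the half-period near $(1,0)$. Assumption (A5) then holds automatically.

Put $h=\sqrt{1+s^2}\,\Lambda/\pi$. As an equation for $g$, (\ref{Period}) is Schl\"omilch's integral equation, and it has the smooth solution
\[
g(r,p)=h(r,0)+p\int_0^{\pi/2}h_s(r,p\sin\phi)\,d\phi.
\]
For $h=s^{2j}$ this follows from Wallis's integrals, and for general even $h$ by $C^1$ approximation. Now set $y=p/g$ and define $K$ by (\ref{yp}). Solve $K\rho_y=1-\rho y$ with $\rho(r,0)=r$, and define $f$ near $(1,0)$ by $f(1/\rho(r,y),y)=1/r$. Then $f_x=f_y=1$ at $(1,0)$. This point is off the diagonal, so the germ of $f$ extends to a smooth symmetric function $F$ on $\mathbb{R}^2$, whose half-period is $\Lambda$ by construction.
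\end{proof}

\end{document}
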